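\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fN}{\mathfrak N}
\newcommand{\mint}{\mathop{\times\!\!\!\!\!\!\int}\nolimits}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
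\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{M}

\begin{document}

\title{ATR points on $\Q$-curves via local test vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guitart and Masdeu used CM points on Shimura curves to produce points on real quadratic $\Q$-curves over almost totally real fields. These points have infinite order in analytic rank one and are given by $p$-adic integrals. We give a shorter proof of their theorem, under slightly weaker hypotheses. The existence of the Shimura curve, the field of definition of the CM points and the non-vanishing are all deduced from a single local statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a real quadratic field $F$. A quadratic extension $M/F$ is called \emph{almost totally real} (ATR) if $M$ has exactly one complex place. When $L(E/M,s)$ has sign $-1$ one expects a point of infinite order in $E(M)$. Since $M$ is not a CM field, complex multiplication offers no immediate candidate. Darmon \cite[Chapter 8]{Da} defined one analytically and conjectured that it is algebraic.

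Darmon, Rotger and Zhao \cite{DRZ} saw that complex multiplication can be used after all if $E$ is a $\Q$-curve. The Galois closure of $M$ contains an imaginary quadratic field $K$, and suitable traces of Heegner points attached to $K$ lie in $E(M)$. Their explicit construction takes place on a classical modular curve, so the primes dividing the level have to split in $K$. Guitart and Masdeu \cite{GM} allowed inert primes by passing to a Shimura curve. They showed that the resulting point has infinite order in analytic rank one, and they expressed it by $p$-adic integrals.

The purpose of this note is to simplify the proof of their theorem. The argument in \cite{GM} goes through several computations with discriminants, splitting of primes and ideles, and ends with the Gross--Zagier formula of Yuan, Zhang and Zhang \cite{YZZ}. That formula says something about a given parametrization only if certain local linear forms do not vanish on it, a condition which is left implicit in \cite{GM}. We check this condition first, and find that it can replace the preliminary computations.

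The principle that local linear forms should select the Shimura curve and its parametrization is due to Gross \cite{Gr}. Vectors on which these forms do not vanish were found by Gross and Prasad \cite{GP}, and in general by Cai, Shu and Tian \cite{CST}. The local techniques below are standard, and we give proofs for the three cases that occur. Our contribution is the reduction of the theorem of \cite{GM} to these cases.

\section{Background and outline of the proof}\label{sec:outline}

Let $f\in S_2(\Gamma_1(N))$ be a non-CM newform whose character $\psi$ has order $2$ and whose coefficient field $K_f$ is quadratic. Write $N_\psi$ for the conductor of $\psi$, write $F$ for the real quadratic field it cuts out, and let $A/\Q$ be the abelian surface attached to $f$. As we recall in \S\ref{sec:char}, $A$ is $F$-isogenous to the square of an elliptic curve $E/F$.

Let $M=F(\sqrt\alpha)$ be an ATR extension, with quadratic character $\chi_M$. If $\alpha'$ is the conjugate of $\alpha$, then $\alpha\alpha'<0$. Put
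\[
 K=\Q(\sqrt{\alpha\alpha'}),\qquad L=K(\sqrt\alpha+\sqrt{\alpha'}),\qquad \cM=\Q(\sqrt\alpha,\sqrt{\alpha'}).
\]
We make the following assumptions throughout.
\begin{itemize}
\item[\textbf{(A)}] $N_\psi$ is odd, and $M/F$ is unramified above the primes that divide $N$ but not $N_\psi$.
\item[\textbf{(B)}] $N=N^+N^-$, where the primes dividing $N^+$ split in $K$, and $N^-$ is a squarefree product of primes inert in $K$.
\item[\textbf{(C)}] $L(E/M,s)$ has sign $-1$.
\end{itemize}
Conditions (B) and (C) are those of \cite[\S3]{GM}, and (A) follows from the other hypotheses made there. Indeed, there $N$ is odd or squarefree, so $N_\psi$ is odd. Also $M/F$ is unramified at the bad primes of $E$, which include all those named in (A).

\begin{theorem}[cf.\ \cite{GM}]\label{th:main}
Under these assumptions the following hold.
\begin{enumerate}
\item $N_\psi$ divides $N^+$, and $N^-$ has an even number of prime factors. Hence $\psi$ defines a double cover $X$ of the Shimura curve $X_0(N^+,N^-)$, with covering involution $W$. Its Jacobian $J$ admits a surjection $\pi_f\colon J\to A$ over $\Q$.
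\item Let $c$ and $\fN^+$ be as in \S\ref{sub:ram}. Then $X$ has CM points of conductor $c$ normalized with respect to $\fN^+$. Every such point $x$ is defined over $L_c=H_cL$, a quadratic extension of the ring class field $H_c$ of $K$.
\item For any such $\pi_f$ and $x$, each of the points
\[
 P_L=\Tr_{L_c/L}\,\pi_f\bigl((x)-(Wx)\bigr)\in A(L),\qquad P_M=\Tr_{\cM/M}P_L\in A(M)
\]
has infinite order if and only if $L'(E/F,\chi_M,1)\neq0$. This is the case when $L'(E/M,1)\ne0$. Then $P=\pi_E(P_M)\in E(M)$ has infinite order for one of the two components $\pi_E$ of any $F$-isogeny $A\to E^2$.
\item For each prime $p\mid N^-$, the map $\pi_f$ and the point $P$ are given by the multiplicative $p$-adic integrals \eqref{eq:padicA} and \eqref{eq:padicE}.
\end{enumerate}
\end{theorem}

Up to torsion these points are twice those of \cite{GM}; see Remark \ref{rk:compare}.

The proof runs as follows. Let $\chi$ be the character of $L/K$. Proposition \ref{prop:local} provides, at each prime, a $\chi$-equivariant linear form which takes the value $1$ on the new vector of $f$. We use it three times.
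\begin{itemize}
\item The existence of the forms gives the parity in (1).
\item Applying them to translates of the new vector by units gives the field in (2).
\item Their uniqueness, with the Gross--Zagier formula, gives (3).
\end{itemize}
We therefore do not need the conductor formula for $E$, the factorization of the discriminant of $L/K$, the comparison of inert primes in $M/F$ and $K/\Q$, or the idelic proof that $L\subset L_c$. These are, respectively, in Proposition 3.1, Lemma 3.5, Proposition 3.6 and Lemma 3.7 of \cite{GM}. Moreover, the divisor $(x)-(Wx)$ has degree zero, so no auxiliary Hecke operator is needed to compute the point.

The global theorems that we quote are the ones quoted in \cite{GM}: the Jacquet--Langlands correspondence, Shimura reciprocity, the formula of \cite{YZZ} and, for (4) only, $p$-adic uniformization. We also use local newform theory, and the local criterion that comes with the formula of \cite{YZZ} (Theorem \ref{th:TS} below).

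\section{$\Q$-curves and the character of an ATR extension}\label{sec:char}

In this section we pass from $(E,\chi_M)$ to $(f,\chi)$. We identify Galois characters with idele class characters. For a place $v$ of $\Q$ we write $\chi_v$ for the restriction of $\chi$ to $K_v^\times=(K\otimes\Q_v)^\times$.

\subsection{The dihedral identity}
Let $\chi'$ be the conjugate of $\chi$ under $\Gal(K/\Q)$. The next lemma is contained in \cite[Proposition 3.2]{DRZ}.

\begin{lemma}\label{lem:dihedral}
We have $\Ind_F^\Q\chi_M\simeq\Ind_K^\Q\chi$, $\ \chi\neq\chi'$, and $\chi|_{\A_\Q^\times}=\psi$.
\end{lemma}
\begin{proof}
The group $G_\Q$ acts on the plane $\Q\sqrt\alpha\oplus\Q\sqrt{\alpha'}$ by signed permutations of the basis. It permutes the two axes, with stabilizer $G_F$, so the plane is $\Ind_F^\Q\chi_M$. It also permutes the two lines through $\sqrt\alpha\pm\sqrt{\alpha'}$. The squares of these vectors are $\beta,\bar\beta=\alpha+\alpha'\pm2\sqrt{\alpha\alpha'}$, so the stabilizer is $G_K$, acting by $\chi$ and $\chi'$. Hence the plane is also $\Ind_K^\Q\chi$. If $\chi=\chi'$ then $G_K$ would preserve the axes, which is impossible because $K\neq F$.

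For $a\in\Q_v^\times$, the projection formula for Hilbert symbols gives
\[
 \chi_v(a)=\prod_{w\mid v}(a,\beta)_w=(a,\beta\bar\beta)_v .
\]
This is $\psi_v(a)$, because $\beta\bar\beta=(\alpha-\alpha')^2$ and $\Q(\alpha-\alpha')=F$.
\end{proof}

\subsection{$L$-functions}
Since $\bar f=f\otimes\psi\neq f$, the field $K_f$ is imaginary. The Fricke involution of $A$ is defined over $F$ and acts on $K_f$ by complex conjugation. Together with $K_f$ it generates $\Mat_2(\Q)$, so $A\sim_FE^2$. This is Shimura's argument \cite[\S7.7]{Sh}.

It follows that the $\ell$-adic representation of $E$ is the restriction to $G_F$ of that of $f$. By Artin formalism and Lemma \ref{lem:dihedral},
\begin{equation}\label{eq:L}
\begin{aligned}
 L(E/F,\chi_M,s)&=L(f/K,\chi,s),\\
 L(E/M,s)&=L(f,s)\,L(\bar f,s)\,L(f/K,\chi,s).
\end{aligned}
\end{equation}
The functions $L(f,s)$ and $L(\bar f,s)$ vanish to the same order at $s=1$. Hence $L(f/K,\chi,s)$ has sign $-1$, by (C). For the same reason, if $L'(E/M,1)\neq0$ then $L(f,1)\neq0$ and $L'(f/K,\chi,1)\neq0$.

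\subsection{Ramification}\label{sub:ram}
We need little information about the conductor of $\chi$.

\begin{lemma}\label{lem:ram}
Let $p\mid N$. If $p\nmid N_\psi$ then $\chi_p$ is unramified. If $p\mid N_\psi$ then $p$ splits in $K$, and $\chi$ is ramified at exactly one prime above $p$. In particular $N_\psi\mid N^+$.
\end{lemma}
\begin{proof}
In the first case $p$ is unramified in $M$ by (A), hence in its Galois closure $\cM$. In the second case $p$ is odd, and $\chi_p$ is non-trivial on $\Z_p^\times$ by Lemma \ref{lem:dihedral}. If $p$ were inert, every element of $\Z_p^\times$ would be a square in $K_p$. So $p$ splits. As $\Z_p^\times$ has only one character of order $2$, exactly one component of $\chi_p$ is ramified.
\end{proof}

For each $p\mid N^+$ write $p\cO_K=\fp\bar\fp$ with $\chi$ unramified at $\bar\fp$, and put $\fN^+=\prod\fp^{\ord_pN}$. Let $c$ be the least positive integer divisible by the prime-to-$N$ part of the conductor of $\chi$, and let $\cO_c=\Z+c\cO_K$. If $p\nmid N$ then $\chi_p$ is trivial on $\Z_p^\times$, and so
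\begin{equation}\label{eq:c}
 \chi_p\text{ is trivial on }(\Z_p+p^n\cO_{K,p})^\times\iff n\geq\ord_pc .
\end{equation}

\section{Test vectors and the parity of $N^-$}\label{sec:local}

In this section we prove the local statement and draw its first consequence.

\subsection{Toric forms}
Let $v$ be a place of $\Q$ and let $\cB_v\supset K_v$ be a quaternion algebra over $\Q_v$. Put $\epsilon(\cB_v)=1$ if it is split and $\epsilon(\cB_v)=-1$ otherwise. Let $\Pi_v$ be an irreducible admissible representation of $\cB_v^\times$ with central character $\psi_v$, infinite dimensional if $\cB_v$ is split. A \emph{toric form} is a linear form $\ell$ on $\Pi_v$ with $\ell(t\phi)=\chi_v(t)\ell(\phi)$ for all $t\in K_v^\times$ and $\phi\in\Pi_v$. Let $\varepsilon_K$ be the character of $K/\Q$.

\begin{theorem}[{\cite{Wa,Tu,Sa}; see \cite[Theorem 1.3]{YZZ}}]\label{th:TS}
The space of toric forms has dimension at most $1$. It is non-zero if and only if the local root number satisfies
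\[
 \epsilon(\tfrac12,\Pi_v,\chi_v)=\chi_v(-1)\,\varepsilon_{K,v}(-1)\,\epsilon(\cB_v).
\]
This always holds when $\Pi_v$ is a principal series.
\end{theorem}

\subsection{The new vector is a test vector}\label{sub:models}
For each prime $p$ we fix an algebra $\cB_p\supset K_p$, an order $\cR_p\subset\cB_p$ and a character $\theta_p$ of $\cR_p^\times$.
\begin{itemize}
\item[(a)] If $p\mid N^-$, then $\cB_p$ is the division algebra, $\cR_p$ is its maximal order, and $\theta_p=1$.
\item[(b)] If $p\mid N^+$, then $\cB_p=\Mat_2(\Q_p)$, with $K_p$ embedded by $t\mapsto\diag(t_{\bar\fp},t_\fp)$. The order $\cR_p$ consists of the integral matrices that are upper triangular modulo $N$, and $\theta_p$ is $\psi_p$ of the lower right entry.
\item[(c)] If $p\nmid N$, then $\cB_p=\End_{\Q_p}(K_p)$, $\cR_p=\End_{\Z_p}(\cO_c\otimes\Z_p)$, and $\theta_p=1$.
\end{itemize}
Let $\Pi_p$ be the component at $p$ of the unitary automorphic representation of $f$, transferred to $\cB_p^\times$. In case (a), $p$ divides $N$ exactly once and does not divide $N_\psi$. The component is then an unramified twist of the Steinberg representation, so $\Pi_p$ is a character trivial on $\cR_p^\times$. In every case the vectors of $\Pi_p$ on which $\cR_p^\times$ acts by $\theta_p$ form a line $\C\phi_p$; in cases (b) and (c) this is Casselman's theorem \cite{Ca}.

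\begin{proposition}\label{prop:local}
For every prime $p$ there is a toric form $\ell_p$ on $\Pi_p$ with $\ell_p(\phi_p)=1$.
\end{proposition}
\begin{proof}
(a) The characters $\Pi_p$ and $\chi_p$ are both trivial on $\cO_{K,p}^\times$, and both equal $\psi_p$ on $\Q_p^\times$. These two groups generate $K_p^\times$, so every linear form is toric.

(b) The component $\nu$ of $\chi$ at $\bar\fp$ is an unramified character of $\Q_p^\times$ with $\nu^2=1$. Realize $\Pi_p$ in its Kirillov model for an unramified additive character. The quotient
\[
 L(s,\Pi_p\otimes\nu)^{-1}\int_{\Q_p^\times}\phi(a)\nu(a)|a|^{s-1/2}\,d^\times a
\]
is entire for every $\phi\in\Pi_p$, and it is a non-zero constant for the new vector $\phi_p$ because $\nu$ is unramified \cite{JL,Ca}. Let $\ell(\phi)$ be its value at $s=1/2$. A change of variables gives $\ell(\diag(b,1)\phi)=\nu(b)\ell(\phi)$, and the centre acts by $\psi_p=\chi_p|_{\Q_p^\times}$. Thus $\ell$ is toric, and $\ell(\phi_p)\neq0$.

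(c) This case is a result of Gross and Prasad \cite{GP}. Since $\Pi_p$ is a principal series, it has a toric form $\ell\ne0$. Put $O_n=\Z_p+p^n\cO_{K,p}$ and $m=\ord_pc$. Define a function $h$ on the lattices of $K_p$ by $h(gO_m)=\ell(g\phi_p)$ for $g\in\cB_p^\times$. It is not identically zero, because $\phi_p$ generates $\Pi_p$. As $\ell$ is toric and $\phi_p$ is a Hecke eigenvector, there is a constant $\lambda$ with
\[
 h(t\Lambda)=\chi_p(t)h(\Lambda)\quad(t\in K_p^\times),\qquad \sum_{[\Lambda:\Lambda']=p}h(\Lambda')=\lambda\,h(\Lambda).
\]
Every lattice has the form $tO_n$, where $O_n$ is its ring of multipliers. Let $n$ be minimal with $h(O_n)\neq0$. Then $\chi_p$ is trivial on $O_n^\times$, so $n\geq m$ by \eqref{eq:c}.

Suppose that $n>m$. A sublattice of index $p$ in $O_{n-1}$ has the form $\Lambda'=\Z_pu+pO_{n-1}$. If $u\in O_{n-1}^\times$, then $\Lambda'=uO_n$ and $h(\Lambda')=h(O_n)$, by \eqref{eq:c}. Otherwise $\Lambda'$ equals the proper ideal $(u,p)$ of $O_{n-1}$, and $h(\Lambda')=0$ by minimality of $n$. So $0=\lambda h(O_{n-1})$ is a positive multiple of $h(O_n)$, a contradiction. Hence $n=m$, that is, $\ell(\phi_p)\neq0$.
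\end{proof}

\begin{corollary}\label{cor:parity}
$N^-$ has an even number of prime factors.
\end{corollary}
\begin{proof}
Let $\cB_\infty$ be Hamilton's quaternions. Since $f$ has weight $2$, its archimedean component transfers to the trivial representation, which has a non-zero toric form because $\chi_\infty=1$. So the equality of Theorem \ref{th:TS} holds at every place. Taking the product over all places shows that $\prod_v\epsilon(\cB_v)$ is the sign of $L(f/K,\chi,s)$, namely $-1$. The factors equal to $-1$ are those at $\infty$ and at the primes dividing $N^-$.
\end{proof}

\section{CM points and their field of definition}\label{sec:CM}

In this section we put the local data together and complete the proof of parts (1) and (2) of Theorem \ref{th:main}. A hat denotes tensor product with $\hat\Z$.

\subsection{The Shimura curve}
By Corollary \ref{cor:parity} there is an indefinite quaternion algebra $\cB/\Q$ of discriminant $N^-$. Fix an isomorphism $\cB\otimes\R\simeq\Mat_2(\R)$, an Eichler order $\cR$ of level $N^+$, and a ring homomorphism $\eta\colon\cR\to\Z/N^+\Z$. At each $p\mid N^+$ the map $\eta$ reads off one of the two diagonal entries. Let $U$ be the kernel of the character $\theta=\psi\circ\eta$ of $\hat\cR^\times$. We let $X/\Q$ be the Shimura curve of level $U$, so that
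\[
 X(\C)=\cB^\times\backslash\bigl((\C\smallsetminus\R)\times\hat\cB^\times/U\bigr),
\]
with cusps added if $N^-=1$. The reduced norm maps $U$ onto $\hat\Z^\times$. By strong approximation, $\hat\cB^\times=\cB^\times U$ and $X$ is geometrically connected. It is the curve $X_\psi$ of \cite{GM}. Any element of $\hat\cR^\times\smallsetminus U$ induces the involution $W$ of $X$ over $X_0(N^+,N^-)$.

Let $J_V$ be the Jacobian of the Shimura curve of level $V\subset\hat\cB^\times$, and put
\[
 \Pi=\varinjlim_V\ \Hom_\Q(J_V,A)\otimes\Q .
\]
This is a representation of $\hat\cB^\times$ over $K_f$, with $\Pi^U=\Hom_\Q(J,A)\otimes\Q$. The Jacquet--Langlands correspondence gives $\Pi\otimes_{K_f}\C\simeq\bigotimes'_p\Pi_p$ for a suitable embedding of $K_f$; see \cite[\S1.2]{YZZ}.

\subsection{CM points}
\begin{definition}
An embedding $\varphi\colon K\to\cB$ is \emph{normalized} if $\varphi^{-1}(\cR)=\cO_c$ and $\eta\circ\varphi$ is reduction modulo $\fN^+$. Its \emph{CM point} is $x=[\tau,1]\in X(\C)$, where $\tau$ is determined by $\varphi(a)\binom{\tau}{1}=a\binom{\tau}{1}$ for $a\in K\subset\C$.
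\end{definition}

Normalized embeddings exist. Indeed, $K$ embeds in $\cB$ by (B). The models of \S\ref{sub:models} show that a conjugate by some element of $\hat\cB^\times$ is normalized at every prime, and we may take this element in $\cB^\times$ because $\hat\cB^\times=\cB^\times U$.

Conversely, if $\varphi$ is normalized then $(\cB,\cR,\theta,\varphi)$ is isomorphic at each prime to the model of \S\ref{sub:models}. This is clear in case (a). In case (b), an Eichler order containing the integral diagonal matrices is conjugate to the standard one by a diagonal matrix, and the normalization says that $\eta$ is the lower right entry. In case (c), the order is $\End(\Lambda)$ for a lattice $\Lambda\subset K_p$ with ring of multipliers $\cO_c\otimes\Z_p$, and such a lattice is principal.

We fix a normalized $\varphi$, use it to regard $K$ as a subfield of $\cB$, and make these identifications. Shimura's reciprocity law \cite[Theorem 9.6]{Sh} says that $x\in X(K^{\mathrm{ab}})$ and that, with the appropriate sign convention for the Artin map,
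\begin{equation}\label{eq:rec}
 \rec(t)\,x=[\tau,t]\qquad(t\in\hat K^\times).
\end{equation}
Writing $t\in\gamma U$ with $\gamma\in\cB^\times$, we see that this is the CM point of the normalized embedding $\gamma^{-1}\varphi\gamma$.

\begin{lemma}\label{lem:line}
There is a surjection $\pi_f\colon J\to A$ over $\Q$. Any such map corresponds to a non-zero multiple of $\otimes\phi_p$, and satisfies $\pi_f\circ W=-\pi_f$.
\end{lemma}
\begin{proof}
We have $\hat\cR^\times=\hat\Z^\times U$, and $\hat\Z^\times$ acts on $\Pi$ by $\psi=\theta|_{\hat\Z^\times}$. So $\Pi^U$ is the $\theta$-eigenspace of $\hat\cR^\times$, which over $\C$ is the line through $\otimes\phi_p$. A non-zero map $J\to A$ is surjective because $A$ is simple over $\Q$.
\end{proof}

\begin{proposition}\label{prop:field}
The field $L_c=H_cL$ is quadratic over $H_c$. The point $x$ is defined over $L_c$, and its conjugate over $H_c$ is $Wx$.
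\end{proposition}
\begin{proof}
Let $u\in\hat\cO_c^\times\subset\hat\cR^\times$. Proposition \ref{prop:local} gives
\[
 \theta(u)=\prod_p\ell_p(u_p\phi_p)=\chi(u).
\]
By \eqref{eq:rec}, $\rec(u)x$ is therefore $x$ if $\chi(u)=1$ and $Wx$ if $\chi(u)=-1$. Both values occur, already on $\hat\Z^\times$. The result follows, since $\rec(\hat\cO_c^\times)=\Gal(K^{\mathrm{ab}}/H_c)$.
\end{proof}

\section{ATR points of infinite order}\label{sec:ATR}

We now prove part (3) of Theorem \ref{th:main}. By Proposition \ref{prop:field},
\begin{equation}\label{eq:PL}
 P_L=\pi_f\Bigl(\sum_{\sigma\in\Gal(L_c/K)}\chi(\sigma)\,(\sigma x)\Bigr).
\end{equation}
In particular $G_K$ acts on $P_L$ through $\chi$.

\subsection{The point over $L$}
Let $\xi$ denote the Hodge class, normalized to have degree $1$ on each geometric component of each Shimura curve. Using $\xi$ as base point, we may evaluate any $\phi\in\Pi$ on points. Put
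\[
 \cP(\phi)=\int_{\hat K^\times/K^\times}\chi(t)\,\phi([\tau,t])\,dt\ \in A(K^{\mathrm{ab}})\otimes\Q,
\]
where $dt$ has total mass $1$, so that the integral is a finite average. The map $\cP$ is $K_f$-linear, and $\cP(t\phi)=\chi(t)\cP(\phi)$ for $t\in\hat K^\times$.

The Gross--Zagier formula equates the N\'eron--Tate pairing of values of $\cP$ with $L'(f/K,\chi,1)$ times a product of local pairings. We need only the following qualitative form.

\begin{theorem}[{Yuan--Zhang--Zhang \cite[Theorem 1.2]{YZZ}}]\label{th:YZZ}
Suppose that $\psi\cdot\chi|_{\A_\Q^\times}=1$ and that every $\Pi_p$ has a non-zero toric form. Then $\cP$ is not identically zero on $\Pi$ if and only if $L'(f/K,\chi,1)\neq0$.
\end{theorem}

The hypotheses hold by Lemma \ref{lem:dihedral} and Proposition \ref{prop:local}.

\begin{proposition}\label{prop:PL}
$P_L$ has infinite order if and only if $L'(f/K,\chi,1)\neq0$.
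\end{proposition}
\begin{proof}
Since $\chi\neq1$, the base point cancels in $\cP(\pi_f)$, and \eqref{eq:PL} gives $P_L=[L_c:K]\,\cP(\pi_f)$ modulo torsion. It remains to see that $\cP\neq0$ implies $\cP(\pi_f)\neq0$. Compose $\cP$ with a $K_f$-linear form that does not kill its image, and extend scalars. We obtain a non-zero linear form on $\bigotimes'_p\Pi_p$ which is toric in each factor. By uniqueness (Theorem \ref{th:TS}) it is a multiple of $\otimes\ell_p$. So it does not vanish on $\otimes\phi_p$, and we conclude by Lemma \ref{lem:line}.
\end{proof}

\subsection{The point over $M$}
\begin{proposition}\label{prop:PM}
$P_M$ has infinite order if and only if $P_L$ does.
\end{proposition}
\begin{proof}
Let $\kappa$ generate $\Gal(\cM/M)$, so that $P_M=P_L+\kappa P_L$. As $\kappa$ is non-trivial on $K$, the group $G_K$ acts on $\kappa P_L$ through $\chi'$. Choose $\sigma\in G_K$ with $\chi(\sigma)\neq\chi'(\sigma)$. Then $\sigma P_M-\chi'(\sigma)P_M=\pm2P_L$.
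\end{proof}

Part (3) of Theorem \ref{th:main} follows from these two propositions, from \eqref{eq:L} and the comments after it, and from the fact that an isogeny $A\to E^2$ has finite kernel.

\begin{remark}\label{rk:compare}
In \cite{GM} the field $L_c$ is defined as the class field of the kernel of $\theta$ on $\hat\cO_c^\times$. It equals $H_cL$ by the proof of Proposition \ref{prop:field}. The points of \cite{GM} are obtained by the same traces as ours, starting from $\pi_f(x-\xi)$. Since $W\xi=\xi$ and $\pi_f\circ W=-\pi_f$, we have $\pi_f((x)-(Wx))=2\pi_f(x-\xi)$ modulo torsion.
\end{remark}

\begin{remark}
Howard \cite{Ho} also uses that a divisor twisted by a non-trivial character, as in \eqref{eq:PL}, needs no base point. His non-vanishing theorem assumes that $\chi_p$ factors through the norm for $p\mid N_\psi$, which fails here by Lemma \ref{lem:ram}.
\end{remark}

\section{$p$-adic uniformization and the formula for the point}\label{sec:padic}

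In this section we prove part (4) of Theorem \ref{th:main}. The input is the same as in \cite[\S6]{GM}. We apply it to $E$ as well as to $A$, which gives a formula for $P$ involving a single measure.

\subsection{Uniformization of $X$ and $J$}
Fix $p\mid N^-$ and an embedding $\overline\Q\subset\C_p$. Let $B$ be the definite quaternion algebra of discriminant $N^-/p$. Let $R\subset B$ be an Eichler $\Z[1/p]$-order of level $N^+$, identified with $\cR$ locally away from $p$ as in \cite{BD}. Then $\eta$ and $\theta$ make sense for $R$, and so do normalized embeddings $\cO_c[1/p]\to R$. Let $\Gamma_0$ be the group of elements of norm $1$ in $R$, let $\Gamma=\Gamma_0\cap\ker\theta$, and choose $w\in\Gamma_0\smallsetminus\Gamma$. These groups act on $\cH_p=\C_p\smallsetminus\Q_p$ through $B\otimes\Q_p\simeq\Mat_2(\Q_p)$.

For a $\Z$-valued measure $\mu$ of total mass $0$ on $\PP^1(\Q_p)$ and $z,z'\in\cH_p$, put
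\[
 \mint_{z}^{z'}\mu=\lim\prod_{V}\Bigl(\frac{t_V-z'}{t_V-z}\Bigr)^{\mu(V)}.
\]
Here $V$ runs through a partition of $\PP^1(\Q_p)$ into compact open sets, $t_V\in V$, and the limit is taken as the partition is refined. We quote three results.
\begin{itemize}
\item[(i)] (\v Cerednik--Drinfel'd \cite[Chapitre III, \S5]{BC}.) Over $\C_p$ the covering $X\to X_0(N^+,N^-)$ is isomorphic to $\Gamma\backslash\cH_p\to\Gamma_0\backslash\cH_p$, compatibly with Hecke correspondences. In particular $w$ induces $W$. The isomorphism is defined over the unramified extension of $\Q_p$ of degree $2k$ as soon as $\theta(p^k)=1$. So degree $2$ suffices if $p$ splits in $F$, and degree $4$ otherwise.
\item[(ii)] (Bertolini--Darmon \cite[\S5]{BD}.) The images in $\Gamma_0\backslash\cH_p$ of the CM points of \S\ref{sec:CM} are the classes of the points $z$ with $\varphi(a)\binom z1=a\binom z1$, as $\varphi$ runs through the normalized embeddings $\cO_c[1/p]\to R$.
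\item[(iii)] (Manin--Drinfel'd; see \cite{vdP} and \cite[Chapter 5]{Da}.) There is a subgroup $S$ of finite index in the group of $\Gamma$-invariant measures as above, and a Hecke-equivariant rigid uniformization $\Hom(S,\C_p^\times)\to J(\C_p)$, which sends $\mu\mapsto\mint_z^{z'}\mu$ to the class of $(z')-(z)$.
\end{itemize}

\subsection{The formula}
Choose $z_1,\dots,z_r\in\cH_p$ representing the points $\sigma x$ for $\sigma\in\Gal(L_c/L)$, so that $r=[H_c:K]$. By (ii) they are fixed points of normalized embeddings.

\begin{proposition}
There are a rigid uniformization $\Phi_A\colon(\C_p^\times)^2\to A(\C_p)$ and measures $\mu_0,\mu_1\in S$, forming a basis of the $f$-isotypic part of $S\otimes\Q$, such that
\begin{equation}\label{eq:padicA}
 \pi_f\bigl((z')-(z)\bigr)=\Phi_A\Bigl(\mint_z^{z'}\mu_0,\ \mint_z^{z'}\mu_1\Bigr)\qquad(z,z'\in\cH_p).
\end{equation}
If $\Phi_E\colon\C_p^\times\to E(\C_p)$ is the Tate uniformization, there is $\mu_E\in\Z\mu_0+\Z\mu_1$, depending only on $\pi_E\circ\pi_f$, such that
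\begin{equation}\label{eq:padicE}
 P=\Tr_{\cM/M}\,\Phi_E\Bigl(\prod_{i=1}^r\mint_{wz_i}^{z_i}\mu_E\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
Being quotients of $J$, the varieties $A$ and $E$ are uniformized by tori over $\C_p$, and $\pi_f$ and $\pi_E$ lift to surjections of these tori \cite[Chapter 6]{FvdP}. A character of the torus $\Hom(S,\C_p^\times)$ is evaluation at an element of $S$. So the lift of $\pi_f$ is evaluation at two independent measures $\mu_0,\mu_1$, and (iii) gives \eqref{eq:padicA}. By Lemma \ref{lem:line}, $A$ occurs once in $J$. Hence the $f$-isotypic part of $S\otimes\Q$ is a plane, and it contains $\mu_0$ and $\mu_1$ by Hecke equivariance.

The lift of $\pi_E$ has the form $(y_0,y_1)\mapsto y_0^ay_1^b$. Put $\mu_E=a\mu_0+b\mu_1$. Since $P_L$ is the image under $\pi_f$ of $\sum_i\bigl((z_i)-(wz_i)\bigr)$, the point inside the trace in \eqref{eq:padicE} is $\pi_E(P_L)\in E(\cM)$. Finally, $\pi_E$ commutes with $\Tr_{\cM/M}$ because it is defined over $F\subset M$.
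\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{An example}

We work out the data of Theorem \ref{th:main} for the example of \cite[\S7]{GM}. There $F=\Q(\sqrt5)$, the curve has conductor $39\cO_F$, the level is $N=5\cdot39$, and $\alpha=2\sqrt5-1$. Thus $K=\Q(\sqrt{-19})$, $N^+=5$ and $N^-=39$.

The element $\omega=(-1+\sqrt{-19})/2$ has norm $5$, and $(\sqrt\alpha+\sqrt{\alpha'})^2=4\omega$. Since $\omega=(\omega+1)^2+4$, the extension $L=K(\sqrt\omega)$ of $K$ is ramified only at $(\omega)$. So $c=1$ and $\fN^+=(\omega)$. The class number of $K$ is $1$, and therefore $x$ is already defined over $L$. For $p=3$ or $p=13$, formula \eqref{eq:padicE} reduces to one integral:
\[
 P=\Tr_{\cM/M}\,\Phi_E\Bigl(\mint_{wz_1}^{z_1}\mu_E\Bigr).
\]
We have not evaluated it numerically. A $13$-adic computation of a point of infinite order in $E(M)$ is carried out in \cite[\S7]{GM}.

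\begin{remark}
In \cite[\S4.2]{GM} the conductor $c$ is taken prime to the discriminant of $K$. We have not used this, and it need not hold. For $N=29$ and $\alpha=(5+\sqrt{29})/2$ one finds $K=\Q(i)$ and $L=K(\sqrt{5+2i})$. As $5+2i$ is not a square modulo $4$, the integer $c$ is even.
\end{remark}

\end{document}
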